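\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Pc}{\Psi^{\mathrm{comp}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Moments of propagated Schr\"odinger eigenfunctions]
{On the moments of propagated Schr\"odinger eigenfunctions: a proof without Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi_h$ be an eigenfunction of $-h^2\Delta_{g_0}+V$ on a compact manifold, and propagate it for a short time using a randomly perturbed metric $g_u$, $u\in\R^k$. Canzani, Jakobson and Toth showed that, for admissible perturbations, the real part of the result at a given point has bounded variance and odd moments of size $\Oh(h^\infty)$. We derive both statements from a single integration by parts identity, using only the pseudodifferential calculus and Egorov's theorem, and under a weaker admissibility condition. We also show that their pointwise formula for the limiting variance of quantum ergodic sequences fails in general, and we prove a corrected version.
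\end{abstract}

\maketitle

%--------------------------------------------------------------
\section{Introduction}

Let $(M,g_0)$ be a compact Riemannian manifold of dimension $n$ without boundary, and let $V\in C^\infty(M;\R)$. Given a smooth family of metrics $g_u$ through $g_0$, with $u$ near $0\in\R^k$, put
\[
P_u:=-h^2\Delta_{g_u}+V,\qquad p_u(x,\xi):=|\xi|^2_{g_u}+V(x),\qquad U_u(s):=e^{-\frac ih sP_u}.
\]
We write $G_u^s$ for the Hamiltonian flow of $p_u$ and $\pi:T^*M\to M$ for the projection. Let $E$ be a regular value of $p_0$, and suppose that $P_0\varphi_h=E(h)\varphi_h$ with $\|\varphi_h\|_{L^2}=1$ and $E(h)\to E$. For a fixed small $t\neq0$, the propagated eigenfunctions are
\[
\psi_u=\varphi^{(u)}_{h,t}:=U_u(t)\varphi_h .
\]

The parameter $u$ is drawn at random from $B^k(\varepsilon)=(-\varepsilon,\varepsilon)^k$. Its law is the probability measure $d\nu=c_k(\varepsilon)\chi^2(u)\,du$, where $\chi\in C_0^\infty(B^k(\varepsilon);[0,1])$ equals $1$ on $B^k(\varepsilon/2)$ and $c_k(\varepsilon)$ is the normalizing constant. Expectations and variances refer to $\nu$. We write $\dot p:=d_up_u|_{u=0}$; this is an $\R^k$-valued quadratic form in $\xi$.

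\begin{definition}[Admissibility condition]\label{def}
The family $g_u$ is \emph{admissible} at $x\in M$ if
\begin{enumerate}[(A)]
\item the $k\times n$ matrix $d_\xi\dot p(x,\xi)$ has rank $n$ whenever $p_0(x,\xi)=E$;
\item $\partial_{u_\alpha}g_u^{-1}(x)|_{u=0}=\lambda\, g_0^{-1}(x)$ for some index $\alpha$ and some $\lambda\neq0$.
\end{enumerate}
\end{definition}

This is weaker than \cite[Definition 1]{CJT}. There, one fixed $n\times n$ minor of $d_ud_\xi p_u$ must be invertible for all $u$ and all $\xi$ near the energy level, and (B) must hold in a neighborhood of $x$. Both definitions force $V(x)\neq E$, because the matrix vanishes at $\xi=0$.

\begin{theorem}\label{main}
Let $g_u$ be admissible at every point of a compact set $K\subset M$, and fix $\tilde p\in\mathbb Z^+$. There is $\varepsilon_0>0$, depending only on $M$, $V$, $E$, the family $g_u$, $K$ and $\tilde p$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and $0<|t|\le\varepsilon_0$, then as $h\to0^+$, uniformly for $x\in K$,
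\begin{enumerate}
\item $\Var[\Re\psi_u(x)]=\frac12\,\E|\psi_u(x)|^2+\Oh(h^\infty)=\Oh(1)$;
\item $\E\big[(\Re\psi_u(x))^p\big]=\Oh(h^\infty)$ for every odd $p\le\tilde p$.
\end{enumerate}
\end{theorem}

The case $K=M$ contains the main theorem of Canzani, Jakobson and Toth \cite[Theorem 1]{CJT}. The case $K=\{x\}$ contains \cite[Theorem 2(2)]{CJT}. (We follow the numbering of the arXiv version.)

The remaining assertion, \cite[Theorem 2(1)]{CJT}, is a formula for the limit of the variance at $x$ when $(\varphi_h)$ is \emph{quantum ergodic}. This means that $\langle A\varphi_h,\varphi_h\rangle\to\int\sigma(A)\,d\omega_E$ for pseudodifferential operators $A$ of order zero, where $\omega_E$ is the Liouville probability measure on $p_0^{-1}(E)$. We do not prove that formula, since it is false as stated. It omits the factor $\frac12$ above and, more seriously, it fails when the momenta $\xi$ and $-\xi$ interfere (Proposition \ref{counter}).

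To state a correct version, let $J_u:=d\mathrm{vol}_{g_u}/d\mathrm{vol}_{g_0}$ and define a measure $\mu$ on $M$ by
\begin{equation}\label{mu}
\int_M\phi\,d\mu:=\iint\phi(\pi G_u^tz)\,\frac{J_u(\pi z)}{J_u(\pi G_u^tz)}\,d\omega_E(z)\,d\nu(u).
\end{equation}

\begin{theorem}\label{limit}
Let $(\varphi_h)$ be quantum ergodic, let $g_u$ be admissible at $x$, and let $\varepsilon>0$ and $|t|>0$ be sufficiently small. Then $\mu=\rho\,d\mathrm{vol}_{g_0}$ near $x$, with $\rho$ smooth, and the following hold.
\begin{enumerate}
\item Fix local coordinates, $0<\gamma<1$, and $\vartheta\in C_0^\infty(\R^n)$ with $\int\vartheta=1$. Then
\[
\lim_{h\to0^+}\int\Var[\Re\psi_u(x+h^\gamma v)]\,\vartheta(v)\,dv=\tfrac12\rho(x).
\]
\item Suppose that, for each $u\in\supp\chi$, the map
\begin{equation}\label{inj}
\xi\longmapsto\int_0^1(d_up_u)\big(G_u^{-st}(x,\xi)\big)\,ds
\end{equation}
is injective on $\Sigma_u:=\{\xi:p_0(G_u^{-t}(x,\xi))=E\}$. Then $\Var[\Re\psi_u(x)]\to\frac12\rho(x)$.
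\end{enumerate}
\end{theorem}

Remark \ref{formula} identifies $\rho(x)$ with the expression in \cite{CJT}.

\subsection{Motivation and earlier work}

The functions $\psi_u$ are the states that occur in the Loschmidt echo. They were proposed in \cite{CJT} as a probability model in which to test Berry's random wave conjecture \cite{Ber}. The idea of averaging over parameters under a condition on the mixed Hessian $d_ud_\xi p_u$ is due to Eswarathasan and Toth \cite{ET}, who treated magnetic perturbations.

Both papers write the propagator as a Fourier integral operator by solving the Hamilton--Jacobi equation. They then regard $\varphi_h\mapsto\psi_{(\cdot)}(x)$ as a second Fourier integral operator, study its canonical relation, and compose it with its adjoint. The odd moments are handled in \cite{CJT} by a separate oscillatory integral argument. From that argument we keep the expansion of $(\Re\psi_u)^p$ into monomials and the idea of integrating by parts in the conformal direction.

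Here the propagator is never constructed. We only use the equation that $\psi_u$ satisfies in the variable $u$. For the variance, we do not estimate $\E|\psi_u(y)|^2$ at a point directly. Its \emph{integral} in $y$ is bounded by unitarity. After a microlocal partition, the equation trades each $y$-derivative for a $u$-derivative, which is integrated by parts. So all derivatives are bounded in $L^1$, and the pointwise bound follows.

This way of bounding a density is borrowed from Malliavin's integration by parts criterion \cite{Mal}. It is also akin to velocity averaging \cite{GLPS}, which is studied for semiclassical mixed states in \cite{GM}. The reduction of parameter averages to classical ones by Egorov's theorem, which gives \eqref{mu}, is used in \cite{ER}. The obstruction in Proposition \ref{counter} is modeled on the familiar one for quantum ergodic restriction to the fixed set of a reflection \cite{TZ}.

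\subsection{Outline of the paper}

Section \ref{s:back} lists the standard facts we need and proves the integration by parts identity, Lemma \ref{ibp}. We apply it to the odd moments in Section \ref{s:odd} and to the variance in Section \ref{s:var}. The proof of Theorem \ref{main} ends in Section \ref{s:proof1}. Section \ref{s:adm} contains the counterexample and examples of admissible families.

%--------------------------------------------------------------
\section{Background and notation}\label{s:back}

Fix $x\in M$ and a chart around it. Let $\theta$ be a cutoff supported in the chart and equal to $1$ on an open neighborhood $Y$ of $x$. For an open subset $\Omega$ of a Euclidean space, $S(\Omega)$ denotes the $h$-dependent functions that are supported in a fixed compact subset of $\Omega$ and have every derivative bounded uniformly in $h$. We write $\supp a$ for this fixed compact set. Put
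\[
\widehat w(\xi):=(2\pi h)^{-n}\int e^{-\frac ih z\cdot\xi}w(z)\,dz,\qquad
\Op(a)w(y):=\int e^{\frac ih y\cdot\xi}a(y,\xi)\widehat w(\xi)\,d\xi .
\]
Let $\Pc$ be the class of compactly microlocalized $h$-pseudodifferential operators on $M$ whose symbols have expansions in powers of $h$. We write $\sigma(A)$ for the principal symbol and $\WF_h(A)$ for the wave front set. Remainders $\Oh(h^\infty)$ are measured in every $C^N$ norm, or from $L^2$ to every $C^N$ in the case of operators.

We use three textbook facts; see \cite[Chapters 4, 11, 14, 15]{Zw} and \cite[Appendix E]{DZ}.
\begin{enumerate}[(I)]
\item \emph{Functional calculus.} If $f\in C_0^\infty(\R)$, then $f(P_0)\in\Pc$, with principal symbol $f\circ p_0$ and wave front set in $p_0^{-1}(\supp f)$.
\item \emph{Egorov's theorem.} If $A\in\Pc$ and $|s|\le1$, then $U_u(s)AU_u(-s)\in\Pc$, with principal symbol $\sigma(A)\circ G_u^{-s}$ and wave front set $G_u^s(\WF_h(A))$.
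\item \emph{Composition.} The product of $A\in\Pc$ with an $h$-differential operator lies in $\Pc$, and the principal symbols multiply. If $a\in S(Y\times\R^n)$ and $\theta_0\in C_0^\infty(Y)$, then
\[
\Op(a)\,\theta A=\Op\big(a\,\sigma(A)+ha'\big)\,\theta+\Oh(h^\infty),\qquad
\theta_0A=\Op(q)\,\theta+\Oh(h^\infty),
\]
where $a',q\in S(Y\times\R^n)$, $\supp a'\subset\supp a$, and $\supp q\subset\WF_h(A)\cap\pi^{-1}(\supp\theta_0)$.
\end{enumerate}
These hold with smooth and uniform dependence on parameters. In (II), a $u$-derivative produces the commutator $h^{-1}[\partial_uP_u,\,\cdot\,]$, which preserves $\Pc$, so it costs no power of $h$.

\subsection{Eigenfunction localization}

Set $w_u:=\theta\psi_u$. Since $U_u(t)$ is unitary on $L^2(M,g_u)$ and the volume forms are uniformly comparable,
\begin{equation}\label{L2}
\|w_u\|_{L^2(\R^n)}\le C,\qquad\text{and hence}\qquad|\widehat w_u|\le Ch^{-n}.
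\end{equation}
For small $\delta>0$ and $m\ge1$, let $Z^m_\delta$ be the set of $(u,y,\xi^1,\dots,\xi^m)$ with
\[
u\in B^k(\delta),\qquad|y-x|<\delta,\qquad|p_0(y,\xi^r)-E|<\delta\quad(1\le r\le m).
\]
As $\delta\to0$, the closures of these sets decrease to the compact set
\[
Z_0^m:=\{u=0,\ y=x,\ p_0(x,\xi^r)=E\text{ for all }r\}.
\]
We always choose $\delta$ first, and then take $\varepsilon\le\delta$ and $|t|\le\delta$ small in terms of $\delta$. If $V(x)>E$, then $Z^m_\delta$ is empty for small $\delta$ and all the symbols on it are zero.

Take $f_0\in C_0^\infty((E-\frac\delta2,E+\frac\delta2))$ equal to $1$ near $E$. For small $h$ we have $\varphi_h=f_0(P_0)\varphi_h$, so
\[
\psi_u=\Pi_u\psi_u,\qquad\Pi_u:=U_u(t)f_0(P_0)U_u(-t).
\]
By (I) and (II), $\Pi_u\in\Pc$, and its wave front set lies in $\{|p_0-E|\le\frac34\delta\}$ when $t$ is small. Apply (III) with $\theta_0$ supported in $\{|y-x|<\delta\}$ and equal to $1$ for $|y-x|\le\delta/2$. This gives symbols $q_u$, supported in $\{|y-x|<\delta,\ |p_0-E|\le\frac34\delta\}$, with
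\begin{equation}\label{loc}
\psi_u(y)=\Op(q_u)w_u(y)+\Oh(h^\infty)\qquad\text{for }|y-x|\le\delta/2 .
\end{equation}

\subsection{Differentiating the propagator}

Fix a real $f\in C_0^\infty(\R)$ equal to $1$ near $[\min V,E]$.

\begin{lemma}\label{duhamel}
For small $h$ and $1\le j\le k$, we have $\partial_{u_j}\psi_u=-\frac{it}hB_j\psi_u$. Here $B_j\in\Pc$ depends smoothly on $u$ and has the real principal symbol
\[
b_j=(f\circ p_0\circ G_u^{-t})\int_0^1(\partial_{u_j}p_u)\circ G_u^{-st}\,ds .
\]
\end{lemma}

\begin{proof}
Duhamel's formula gives
\[
\partial_{u_j}\psi_u=-\frac ih\int_0^tU_u(t-s)(\partial_{u_j}P_u)U_u(s)\varphi_h\,ds.
\]
Substituting $\varphi_h=f(P_0)U_u(-t)\psi_u$, we obtain the equation with
\[
B_j=\frac1t\int_0^tU_u(t-s)\Big[(\partial_{u_j}P_u)\,U_u(s)f(P_0)U_u(-s)\Big]U_u(s-t)\,ds .
\]
By (I)--(III), this operator lies in $\Pc$ and has the stated symbol.
\end{proof}

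The function $b=(b_1,\dots,b_k)$ is smooth in $(t,u,y,\xi)$, including at $t=0$, and
\begin{equation}\label{b0}
b=\dot p\quad\text{near }\{p_0\le E\}\qquad\text{when }t=0\text{ and }u=0 .
\end{equation}

\subsection{Integration by parts}

Fix signs $\tau_1,\dots,\tau_m\in\{+,-\}$, and write $z^+=z$ and $z^-=\bar z$ for $z\in\mathbb C$. For $a\in S(Z_\delta^m)$ define
\[
T[a](y):=\int a(u,y,\xi^1,\dots,\xi^m)\prod_{r=1}^m\Big(e^{\frac ih y\cdot\xi^r}\widehat w_u(\xi^r)\Big)^{\tau_r}d\xi^1\cdots d\xi^m\,du .
\]
This is a smooth compactly supported function of $y$. It is $\Oh(h^{-nm})$ by \eqref{L2}, and each $y$-derivative costs at most $h^{-1}$. By \eqref{loc}, for $|y-x|\le\delta/2$,
\begin{equation}\label{moment}
\E\prod_r\psi_u(y)^{\tau_r}=T[a](y)+\Oh(h^\infty),\qquad a=c_k(\varepsilon)\chi^2(u)\prod_rq_u(y,\xi^r)^{\tau_r}.
\end{equation}
Finally, put
\[
\beta:=\sum_{r=1}^m\tau_r\,b(u,y,\xi^r)\in\R^k .
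\]
The next lemma says that a factor $\beta_j$ in the symbol is worth a factor $h$.

\begin{lemma}\label{ibp}
For $a\in S(Z^m_\delta)$ and $1\le j\le k$, there is $a'\in S(Z^m_\delta)$ with $\supp a'\subset\supp a$ and
\[
T[\beta_ja]=h\,T[a']+\Oh(h^\infty).
\]
\end{lemma}

\begin{proof}
The $u_j$-derivative of the integrand of $T[a]$ has integral zero. When the derivative falls on $a$, we get $T[\partial_{u_j}a]$.

Suppose it falls on the $r$-th factor and $\tau_r=+$. Integrate first in $\xi^r$, treating the other covariables as parameters. By Lemma \ref{duhamel} and (III), the result is
\[
\Op(a)\partial_{u_j}w_u=-\tfrac{it}h\Op(a)\theta B_j\psi_u=-\tfrac{it}h\Op\big(a\,b_j+ha_r\big)w_u+\Oh(h^\infty),
\]
with $\supp a_r\subset\supp a$. If $\tau_r=-$, apply this to $\bar a$ and take complex conjugates; since $b_j$ is real, the leading term just changes sign. The other factors are polynomially bounded in $h^{-1}$, so the errors remain $\Oh(h^\infty)$. Summing over $r$,
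\[
0=T[\partial_{u_j}a]-\tfrac{it}h\,T[\beta_ja]-it\sum_r\tau_rT[a_r]+\Oh(h^\infty).
\]
Take $a'=(it)^{-1}\partial_{u_j}a-\sum_r\tau_ra_r$.
\end{proof}

%--------------------------------------------------------------
\section{Odd moments}\label{s:odd}

\begin{lemma}\label{nonzero}
If $\beta\neq0$ on $\supp a$, then $T[a]=\Oh(h^\infty)$.
\end{lemma}

\begin{proof}
Write $a=\sum_j\beta_j\cdot(\beta_ja/|\beta|^2)$. Lemma \ref{ibp} gives $T[a]=hT[a']+\Oh(h^\infty)$ with $\supp a'\subset\supp a$. Repeating this $N$ times gives $T[a]=\Oh(h^{N-nm})$, and likewise for derivatives.
\end{proof}

\begin{proposition}\label{odd}
Let $g_u$ be admissible at $x$, and suppose $\sum_r\tau_r\neq0$. If $\delta$ and $t$ are small, then $\E\prod_r\psi_u(y)^{\tau_r}=\Oh(h^\infty)$ uniformly for $|y-x|\le\delta/2$.
\end{proposition}

\begin{proof}
At $t=0$ and on $Z^m_0$, \eqref{b0} and condition (B) give
\[
\beta_\alpha=\lambda\sum_r\tau_r|\xi^r|^2_{g_0}=\lambda\,(E-V(x))\sum_r\tau_r\neq0 .
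\]
By compactness, $\beta_\alpha\neq0$ on $Z^m_\delta$ when $\delta$ is small and $|t|\le\delta$. Apply Lemma \ref{nonzero} to \eqref{moment}.
\end{proof}

%--------------------------------------------------------------
\section{Variance}\label{s:var}

In this section $m=2$, the signs are $(+,-)$, and the covariables are called $\xi,\eta$. Thus $\beta=b(u,y,\xi)-b(u,y,\eta)$. Differentiating under the integral sign gives
\begin{equation}\label{dy}
\partial_{y_l}T[a]=T[\partial_{y_l}a]+\tfrac ih\,T[(\xi_l-\eta_l)a].
\end{equation}

\begin{lemma}\label{L1}
For every $a\in S(Z^2_\delta)$, we have $\|T[a]\|_{L^1(\R^n)}=\Oh(1)$.
\end{lemma}

\begin{proof}
Insert the definition of $\widehat w_u$ and integrate first in $(\xi,\eta)$. The Fourier transform of $a$ in these variables decays rapidly, uniformly in $(u,y,h)$. Therefore
\[
|T[a](y)|\le C\int_{B^k(\delta)}\big(\kappa_h*|w_u|\big)(y)^2\,du,\qquad\kappa_h(z):=h^{-n}(1+|z|/h)^{-n-1}.
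\]
Since $\|\kappa_h\|_{L^1}$ does not depend on $h$, Young's inequality and \eqref{L2} give the claim.
\end{proof}

\begin{proposition}\label{smooth}
Let $g_u$ be admissible at $x$, fix $c>0$, and let $\delta$ and $t$ be small. If $a\in S(Z_\delta^2)$ is supported in $\{|\xi+\eta|\ge c\}$, then $T[a]$ and each of its derivatives are bounded uniformly in $y$ and $h$.
\end{proposition}

\begin{proof}
We have $\beta=D\,(\xi-\eta)$, where $D$ is the $k\times n$ matrix
\[
D:=\int_0^1d_\xi b\big(u,y,\eta+s(\xi-\eta)\big)\,ds .
\]
At $t=0$ and on $Z_0^2$, the segment from $\eta$ to $\xi$ lies in the ball $\{p_0(x,\cdot)\le E\}$. There $b=\dot p$ by \eqref{b0}. Since $d_\xi\dot p$ is linear in the covariable,
\[
D=d_\xi\dot p\big(x,\tfrac12(\xi+\eta)\big).
\]
By (A) and homogeneity, this has rank $n$ if $\xi+\eta\neq0$. By compactness, $D$ has rank $n$ on $Z_\delta^2\cap\{|\xi+\eta|\ge c\}$ when $\delta$ is small and $|t|\le\delta$. So $L:=(D^\top D)^{-1}D^\top$ is smooth near $\supp a$, and
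\[
(\xi_l-\eta_l)\,a=\sum_j\beta_j\,L_{lj}\,a .
\]
Lemma \ref{ibp} now cancels the factor $h^{-1}$ in \eqref{dy}:
\[
\partial_{y_l}T[a]=T[a']+\Oh(h^\infty),\qquad a'\in S(Z_\delta^2),\quad\supp a'\subset\supp a .
\]
Iterating this and using Lemma \ref{L1}, we see that every derivative of $T[a]$ is bounded in $L^1$. To conclude, recall that $\|F\|_{L^\infty}\le\|\partial_1\cdots\partial_nF\|_{L^1}$ for $F\in C_0^\infty(\R^n)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof1}

Fix $x\in K$. Since $V(x)\neq E$, there is $c>0$ such that $\max_l|\xi_l|>c$ on $Z^1_\delta$ for all small $\delta$. Choose $\delta$ and $t$ so that Proposition \ref{smooth} holds with this $c$, and Proposition \ref{odd} holds for all $m\le\max(\tilde p,2)$. Let $|y-x|\le\delta/2$.

For odd $p$, the expansion of $(\psi_u+\overline{\psi}_u)^p$ consists of monomials with $\sum_r\tau_r\neq0$. So part (2) at $y$ follows from Proposition \ref{odd}.

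The same proposition shows that $\E\psi_u(y)$ and $\E[\psi_u(y)^2]$ are $\Oh(h^\infty)$. Since $(\Re z)^2=\frac12|z|^2+\frac12\Re z^2$, this gives the first equality in part (1).

It remains to bound $\E|\psi_u(y)|^2$. Let $\zeta_1(\xi),\dots,\zeta_{2n}(\xi)$ be a partition of unity on $\{\max_l|\xi_l|>c\}$ subordinate to the half-spaces $\{\pm\xi_l>c\}$. By \eqref{loc} and the Cauchy--Schwarz inequality,
\[
\E|\psi_u(y)|^2\le2n\sum_{d=1}^{2n}\E\big|\Op(\zeta_dq_u)w_u(y)\big|^2+\Oh(h^\infty).
\]
The $d$-th term is $T[a](y)$ with $a=c_k(\varepsilon)\chi^2\,(\zeta_dq_u)(y,\xi)\,\overline{(\zeta_dq_u)(y,\eta)}$. On $\supp a$, the covectors $\xi$ and $\eta$ lie in the same half-space, so $|\xi+\eta|\ge c$. By Proposition \ref{smooth}, each term is $\Oh(1)$.

Finitely many of the balls $\{|y-x|<\delta/2\}$ cover $K$. Let $\varepsilon_0$ be the smallest of the corresponding thresholds for $\varepsilon$ and $|t|$. \qed

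\subsection{Proof of Theorem \ref{limit}}

Keep $c$, $\delta$ and $t$ as above. The variance is $\frac12\E|\psi_u(y)|^2+\Oh(h^\infty)$ near $x$, so it suffices to study $\E|\psi_u(y)|^2$.

We first find its weak limit. For $\phi\in C^\infty(M)$, unitarity on $L^2(M,g_u)$ gives
\[
\int_M\phi\,|\psi_u|^2\,d\mathrm{vol}_{g_0}
=\big\langle J_u\,U_u(-t)\,(\phi/J_u)\,\Pi_u\,U_u(t)\varphi_h,\ \varphi_h\big\rangle_{L^2(M,g_0)} .
\]
By (II), quantum ergodicity and dominated convergence in $u$, the measures $\E|\psi_u|^2\,d\mathrm{vol}_{g_0}$ converge weakly to $\mu$.

Next, $|\xi+\eta|+|\xi-\eta|\ge2|\xi|>2c$ on $Z_\delta^2$. So we can split the symbol in \eqref{moment} by a partition of unity to get, near $x$,
\[
\E|\psi_u|^2=T[a_0]+T[a_1]+\Oh(h^\infty),
\]
with $a_0$ supported in $\{|\xi+\eta|>c\}$ and $a_1$ supported in $\{|\xi-\eta|>c\}$.

Write $a_1=\sum_l(\xi_l-\eta_l)e_l$, where $e_l=(\xi_l-\eta_l)a_1/|\xi-\eta|^2$. By \eqref{dy},
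\[
T[a_1]=-ih\sum_l\big(\partial_{y_l}T[e_l]-T[\partial_{y_l}e_l]\big).
\]
Iterating this identity and using Lemma \ref{L1}, we get for every $N$
\begin{equation}\label{osc}
\Big|\int T[a_1]\,\phi\,dy\Big|\le C_Nh^N\|\phi\|_{C^N}.
\end{equation}
Hence $T[a_0]\,d\mathrm{vol}_{g_0}\to\mu$ as distributions near $x$. By Proposition \ref{smooth} and the Arzel\`a--Ascoli theorem, $\mu$ has a smooth density $\rho$ there, and $T[a_0]\to\rho$ uniformly near $x$.

For part (1), take $\phi(y)=h^{-n\gamma}\vartheta((y-x)/h^\gamma)$ in \eqref{osc}. The right side is $\Oh(h^{N(1-\gamma)-n\gamma})$, which tends to $0$ for large $N$.

For part (2), keep $t$, $\varepsilon$ and $\delta$ fixed, and shrink the supports of $f_0$ and $\theta_0$ towards $E$ and $x$. Then \eqref{loc} still holds near $x$, and $\supp a_1$ lies in an arbitrarily small neighborhood of the compact set
\[
\{u\in\supp\chi,\ \ y=x,\ \ \xi,\eta\in\Sigma_u,\ \ |\xi-\eta|\ge c\}.
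\]
On $\Sigma_u$, the map \eqref{inj} equals $b(u,x,\cdot)$, so by hypothesis $\beta\neq0$ on this set. Lemma \ref{nonzero} gives $T[a_1]=\Oh(h^\infty)$. \qed

\begin{remark}\label{formula}
Suppose that $u=(u',u'')$ with $u'\in\R^n$ and that $d_{u'}d_\xi p_u$ is invertible, as in \cite{CJT}. Use coordinates that are orthonormal at $x$. For $z=(y,\eta)$, we have $\pi G_u^tz=y+t\,d_\xi p_u(z)+\Oh(t^2)$, with an error that is $C^1$ in $u$. The change of variables $u'\mapsto\pi G^t_uz$ in \eqref{mu} gives
\[
\rho(x)=\frac{c_k(\varepsilon)(1+\Oh(t))}{|t|^n}\iint\frac{\chi^2(u'(z),u'')}{|\det d_{u'}d_\xi p_{(u'(z),u'')}(x,\eta)|}\,d\omega_E(z)\,du'' .
\]
Here $u'(z)$ solves $\pi G_u^tz=x$, and the integrand is zero if there is no solution. Up to the normalization of Liouville measure, this is the limit asserted in \cite[Theorem 2(1)]{CJT}. It is positive when $V(x)<E$, because the integrand is positive for small $u''$ and for $z$ near $G_0^{-t}(T^*_xM)\cap p_0^{-1}(E)$.
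\end{remark}

%--------------------------------------------------------------
\section{Admissible perturbations}\label{s:adm}

\subsection{Surfaces}

The argument in \cite{CJT} treats the canonical relation of $\varphi_h\mapsto\psi_{(\cdot)}(x)$ as a graph. Since $\dot p(x,\xi)=\dot p(x,-\xi)$, in general it is a graph only locally. This is harmless for upper bounds, but it affects the limit.

\begin{proposition}\label{counter}
Take $V=0$ and $E=1$. There are a closed hyperbolic surface, a point $x$, a family $g_u$ admissible at $x$ in the sense of \cite{CJT}, and a quantum ergodic sequence $(\varphi_h)$ such that $\psi_u(x)=0$ for all $u$, $t$ and $h$.
\end{proposition}

\begin{proof}
Let $M$ have genus two. Its hyperelliptic involution $\iota$ is an isometry with a fixed point $x$ at which $d\iota=-\mathrm{Id}$. Choose symmetric tensors $H_1,H_2$ that equal $\xi_1^2-\xi_2^2$ and $2\xi_1\xi_2$ at $x$, in orthonormal coordinates. Averaging over $\iota$ makes them invariant and does not change their values at $x$. Put
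\[
g_u^{-1}=(1+u_3)g_0^{-1}+u_1H_1+u_2H_2 .
\]
Then $\det d_{(u_1,u_2)}d_\xi p_u(x,\xi)=4|\xi|^2$ and $u_3$ is a conformal direction, so the family is admissible at $x$.

Choose an orthonormal basis of Laplace eigenfunctions, each even or odd under $\iota$. Let $\mathcal D$ be a disc disjoint from $\iota(\mathcal D)$. The map $v\mapsto v-v\circ\iota$ embeds $H_0^1(\mathcal D)$ in the odd functions and preserves Rayleigh quotients. By the min-max principle and Weyl's law, the odd eigenfunctions have positive lower density in the basis.

The geodesic flow is ergodic, so by the quantum ergodicity theorem \cite[Chapter 15]{Zw} a subsequence of density one is quantum ergodic. It contains infinitely many odd eigenfunctions. Take these as $\varphi_h$, with $h^{-2}$ the eigenvalue. Since $U_u(t)$ commutes with $\iota$, the function $\psi_u$ is odd, and so it vanishes at $x$.
\end{proof}

In this example the variance at $x$ is zero, while the expression in Remark \ref{formula} is positive. Thus the averaging in Theorem \ref{limit}(1) and the hypothesis in Theorem \ref{limit}(2) cannot simply be dropped.

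\subsection{Manifolds}

Families satisfying Definition \ref{def} exist in every dimension. Take $g_u^{-1}=g_0^{-1}+\sum_ju_jH_j$, where $H_1=g_0^{-1}$ and the $H_j$ span the symmetric $2$-tensors at every point. For $\xi\neq0$ the vectors $H_j\xi$ span the tangent space, so $g_u$ is admissible at every $x\notin V^{-1}(E)$.

By contrast, suppose that $V(x)<E$ and that a fixed $n\times n$ minor is invertible on the energy sphere. Polarizing the corresponding $n$ quadratic forms gives a commutative bilinear product on $\R^n$ without zero divisors. By a theorem of Hopf \cite{Hopf}, this forces $n\le2$. So the rank formulation in (A) is needed in higher dimensions.

The hypothesis of Theorem \ref{limit}(2) can also be met. Include among the $H_j$ tensors equal to $(y_l-x_l)\,g_0^{-1}$ near $x$, for $1\le l\le n$. The corresponding $n$ components of \eqref{inj} are
\[
-t\,|\xi|^2_{g_0}\,g_u^{-1}(x)\xi+\Oh(t^2),
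\]
with an error that is $C^1$ in $\xi$. After division by $-t$, this is a $C^1$-small perturbation of an embedding of a compact annulus containing $\Sigma_u$. It is therefore injective for small $t\neq0$.

\end{document}
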